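\documentclass[11pt, leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathfrak{P}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^\dag}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
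\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}

\title{A Short Construction of the $p$-Adic Weight Spectral Sequence over Formal Power Series Rings via Euler Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a projective strictly semi-stable scheme over $k[[t]]$, where $k$ is perfect of characteristic $p>0$. We give a short proof of Y.~Liu's theorem on the weight spectral sequence of $X$ in arithmetic $\D$-module cohomology. The main point is that the Euler operator along a smooth divisor is bijective on every coherent $\D^\dag$-module supported on that divisor. This determines the intermediate extension of $t^x$ in a few lines, and the monodromy filtration is then computed by linear algebra.
\end{abstract}

\section{Introduction}

The weight spectral sequence computes the limit cohomology of a semi-stable family from the strata of its closed fiber. It is due to Steenbrink \cite{St} over $\mathbb C$, to Rapoport--Zink \cite{RZ} for $l$-adic cohomology and to Mokrane \cite{Mok} for log crystalline cohomology. T.~Saito \cite{Sai} derived the $l$-adic sequence from the monodromy filtration of the perverse sheaf of nearby cycles; see \cite{Boy} for a recent study of that sheaf.

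Liu \cite{Liu} carried out Saito's construction for arithmetic $\D$-modules, using Caro's theory over $k[[t]]$ \cite{Car} and the unipotent nearby cycle $\Psi$ of Beilinson \cite{Bei} and Abe--Caro \cite{AC}. Let $X$ be projective and strictly semi-stable over $k[[t]]$, with generic fiber $X_\eta$. Write $D^{(p)}$ for the disjoint union of the $(p+1)$-fold intersections of the components of the closed fiber. We reprove the main theorem of \cite{Liu}:

\medskip\noindent
{\bf Theorem \ref{main}.} {\it The monodromy filtration induces a spectral sequence}
$$E_1^{p,q}=\bigoplus_{i\ge\max(0,-p)}H^{q-2i}_\D(D^{(p+2i)}/K)(-i)\Rightarrow\Psi H^{p+q}_\D(X_\eta/\E^\dag_K).$$

The difficulty lies in computing the intermediate extension $\J$ of the module generated by $t^x$ over $\O_{X_\eta}[x]/(x^b)$. In characteristic zero, such computations follow from the $b$-function lemma \cite[\S4.2]{BB}, \cite{BG}. That argument uses that a section of a module supported on $t=0$ is killed by a power of $t$, which is false for $\D^\dag$-modules. Liu's proof, the only one we know of, finds $\J$ through a normal form for overconvergent functions, irreducibility statements obtained from characteristic cycles, and several inductions. It then glues the local answers, using a constructible t-structure to match the filtrations.

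We replace this by two observations. First, in coordinates with $t=t_1\cdots t_m$, the operator $t_i\partial_i$ is nilpotent on $t^x$ but bijective on coherent modules supported on $t_i=0$. Hence $t^x$ vanishes modulo $\J$, and therefore generates $\J$. Second, the graded pieces of the monodromy filtration can be read off from the kernels of the maps $x^l:\Psi/x\Psi\to x^l\Psi/x^{l+1}\Psi$. These maps are global, so coordinates are needed only to compare two given submodules, and nothing has to be glued.

The statements of Lemma \ref{pole} and Propositions \ref{cyclic} and \ref{jantzen} are essentially in \cite{Liu}, and so is the idea of differentiating $t^x$ to produce poles. We prove them here and use no result of \cite{Liu}. The filtration computed in Proposition \ref{jantzen} is the Jantzen filtration of Beilinson--Bernstein \cite[\S4]{BB}, and Lemma \ref{linear} is a form of Deligne's primitive decomposition \cite[1.6]{Del}. The closest precedent for our use of $t_i\partial_i$ is the key lemma of \cite[\S2]{AC}, where residues of log isocrystals are treated one branch at a time. Over $\mathbb C$, Chen \cite{Chen} also computes primitive parts by an explicit $\D$-module calculation. We do not need the recent overholonomicity theorem of \cite{Liu26}, and we do not address the comparison and functoriality conjectures of \cite{Liu}.

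Section \ref{sec-pre} lists the general facts that we quote. Section \ref{sec-loc} treats the filtration by poles and the Euler operators. We compute the nearby cycle in section \ref{sec-nc} and push it forward in section \ref{sec-wss}.

\subsection*{Convention}
Let $\V$ be a complete discrete valuation ring of mixed characteristic with perfect residue field $k$ and fraction field $K$, normalized by $|p|=1/p$. An automorphism of $\V$ lifting the $e$-th power of Frobenius is fixed. Formal schemes are $p$-adic, of finite type over the disc $\Delta=\Spf\V[[t]]$, and locally have a finite $p$-basis over $\V$. The special fiber of $\Y$ is $Y$, and $\delta_Y$ is the rank of $\Omega^1_{Y/k}$. The points of $\Spec k[[t]]$ are $s$ and $\eta$. We omit the subscript $\mathbb Q$ from $\O_{\Y,\mathbb Q}$ and $\D^\dag_{\Y,\mathbb Q}$. Tate twists only record Frobenius structures and do not change the underlying modules.

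\section{Preliminaries}\label{sec-pre}

\subsection{Arithmetic $\D$-modules}
We work in the formalism of \cite{Car}, in which the theorem is stated. The following general properties are all that we use.

\begin{itemize}
\item[(P1)] (Stability, \cite[\S13]{Car}.) The dual functor $\DD$ is an involution on bounded coherent complexes, compatible with restriction to open subsets. Overholonomic complexes are coherent and include $\O_\Y$. They are stable under cones, cohomology, $\DD$, local cohomology, quasi-projective extraordinary pullback and projective pushforward. Overholonomic modules form an abelian category on which $\DD$ is exact.

\item[(P2)] (Localization, \cite[3.3.4]{Car}.) For a divisor $T$, the functor $({}^\dag T)=\D^\dag_\Y({}^\dag T)\otimes_{\D^\dag_\Y}-$ is exact on coherent modules. A coherent $\D^\dag_\Y({}^\dag T)$-module that vanishes outside $T$ is zero.

\item[(P3)] (Berthelot--Kashiwara, \cite[5.3.3]{Ber02}, \cite{Car}.) For a closed immersion $u:\Z\to\Y$, the functor $u_+=u_*(\D^\dag_{\Y\leftarrow\Z}\otimes_{\D^\dag_\Z}-)$ is an equivalence from coherent $\D^\dag_\Z$-modules to coherent $\D^\dag_\Y$-modules supported on $Z$. Its inverse is $u^!$.

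\item[(P4)] (Berthelot, \cite[\S4]{Ber90}, \cite[9.4.6]{Car}.) Let $t_1,\dots,t_m$ be part of a $p$-basis, $T_i=V(t_i)\subseteq Y$, and $u:\Z=V(t_1,\dots,t_m)\to\Y$. The $\D^\dag_\Y$-module $\O_\Y({}^\dag T_1\cup\dots\cup T_m)$ is generated by $(t_1\cdots t_m)^{-1}$. The complex $\RG_Z\O_\Y$ is represented by the \v Cech complex
$$\O_\Y\to\bigoplus_i\O_\Y({}^\dag T_i)\to\dots\to\O_\Y({}^\dag T_1\cup\dots\cup T_m),$$
and is isomorphic to $u_+\O_\Z[-m]$.

\item[(P5)] (Compatibilities, \cite[\S7, 10.7.3]{Car}.) Extraordinary pullback commutes with local cohomology and, up to the usual shift, with tensor products. Pushforward commutes with localization and satisfies the projection formula. Projective pushforward commutes with $\DD$. For an overconvergent isocrystal $\mathcal G$, one has $\DD(\E\otimes_\O\mathcal G)\simeq\DD\E\otimes_\O\mathcal G^\vee$, the duals being taken with the same overconvergent singularities as $\mathcal G$.

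\item[(P6)] (Poincar\'e duality, \cite[9.4.11]{Car}, \cite[3.14]{Abe}.) Let $Z\subseteq Y$ be closed and locally with finite $p$-basis, with $\delta_Z=d$. Then $\O_Z:=\RG_Z\O_\Y[\delta_Y-d]$ is a module and $\DD\O_Z\simeq\O_Z(-d)$. Thus the constant coefficient is $\one_Z\simeq\O_Z(-d)[-d]$.
\end{itemize}
The twist in (P6) is Abe's local computation for smooth formal schemes. As in \cite{Liu}, we also use it with $p$-bases. It serves only to normalize Frobenius and has no effect on statements about $K$-vector spaces.

Suppose that $Y_s=V(t)$ is a divisor of $Y$. A \emph{module on the generic fiber} is an overholonomic module $\E$ with $\E=({}^\dag Y_s)\E$. Let $j_+$ be the inclusion of these modules into all overholonomic modules, and put
$$j^+=({}^\dag Y_s),\qquad \DD_\eta=j^+\DD j_+,\qquad j_!=\DD j_+\DD_\eta.$$
These functors are exact, and $(j_!,j^+,j_+)$ is an adjoint triple. We write $\alpha:j_!\E\to j_+\E$ for the unique morphism with $j^+\alpha=\mathrm{id}$.

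\begin{lemma}\label{noquot}
Over any open subset of $\Y$, every morphism from $j_!\E$ to a coherent module $\Q$ supported on $Y_s$ is zero.
\end{lemma}
\begin{proof}
The dual morphism $\DD\Q\to j_+\DD_\eta\E$ factors through $({}^\dag Y_s)\DD\Q$, which is zero by (P2).
\end{proof}

\subsection{Strictly semi-stable schemes over $k[[t]]$}
From now on $X$ is projective and strictly semi-stable over $k[[t]]$, and $n=\delta_X=\dim X$. Embed $X$ in a formal scheme $\P$ that is smooth and projective over $\Delta$, and let $\pi:\P\to\Delta$ be the projection. Let $D_1,\dots,D_r$ be the components of $X_s$. For nonempty $I\subseteq\{1,\dots,r\}$, the scheme $D_I=\bigcap_{i\in I}D_i$ is empty or smooth over $k$ of dimension $n-|I|$. By definition $D^{(p)}=\coprod_{|I|=p+1}D_I$.

Each point of $X_s$ has an affine neighborhood $\U\subseteq\P$ such that $X\cap U$ is \'etale over
$$\Spec k[[t]][t_1,\dots,t_n]/(t-t_1\cdots t_m),\qquad 1\le m\le n.$$
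After shrinking $\U$ and renumbering, the components meeting $U$ are $D_i=V(t_i)$ for $i\le m$. Lift $X\cap U$ to $\X$, \'etale over $\Spf\V[[t]]\langle t_1,\dots,t_n\rangle/(t-t_1\cdots t_m)$. As $\P$ is smooth over $\Delta$, the immersion lifts to $u:\X\to\U$ over $\Delta$.

We call $\X$ a \emph{chart}. Charts cover $X$ because $X$ is proper. By (P3), we may study modules supported on $X$ by applying $u^!$, which we omit from the notation; for example, $\O_X$ becomes $\O_\X$. The functions $t_1,\dots,t_n$ form a $p$-basis of $\X$, with derivations $\partial_i$ and divided powers $\partial^{[\nu]}$. On an affine open subset, the sections of $\D^\dag_\X$ are the series $\sum_{\nu\in\mathbb N^n}a_\nu\partial^{[\nu]}$ with
\begin{equation}\label{growth}
\|a_\nu\|\le c\rho^{|\nu|}\quad\text{for some }c>0,\ \rho<1.
\end{equation}
The same description holds with the coefficients written on the right.

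\section{Local cohomology}\label{sec-loc}

\subsection{The filtration by poles}
Put $\L=j^+\O_X$ and $\M=j_+\L$. For $I\subseteq\{1,\dots,r\}$, put
$$\N_I=\RG_{X-\bigcup_{i\in I}D_i}\O_X.$$
In a chart this is $\O_\X({}^\dag\bigcup_{i\in I}D_i)$. Hence $\N_I$ is an overholonomic submodule of $\M$. Define
$$F_l=\sum_{|I|\le l}\N_I\subseteq\M\qquad(l\ge0).$$
Then $F_0=\O_X$, and $F_n=\M$ since $m\le n$ in every chart.

\begin{lemma}\label{pole}
For $l\ge1$, we have $F_l/F_{l-1}\simeq\bigoplus_{|I|=l}\O_{D_I}$.
\end{lemma}
\begin{proof}
Compose the connecting morphisms of the localization triangles of the $D_i$, $i\in I$, in increasing order. This gives a morphism $\N_I\to\O_{D_I}$. By (P4), it identifies $\O_{D_I}$ with $\N_I/\sum_{i\in I}\N_{I-\{i\}}$. We obtain a surjection $\bigoplus_{|I|=l}\O_{D_I}\to F_l/F_{l-1}$.

Fix $I$. Outside $\bigcup_{i\notin I}D_i$, the other summands vanish, $F_l=\N_I$ and $F_{l-1}=\sum_{i\in I}\N_{I-\{i\}}$. So the surjection is an isomorphism there. The projection of its kernel to $\O_{D_I}$ is therefore a coherent submodule with nowhere dense support in $D_I$. Under (P3), $\O_{D_I}$ corresponds locally to the structure sheaf of a lift of $D_I$, which has no nonzero section with nowhere dense support. Thus all projections of the kernel are zero.
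\end{proof}

\subsection{Euler operators}

\begin{lemma}\label{euler}
In a chart, let $\Q$ be a coherent $\D^\dag_\X$-module supported on $D_i$. Then $t_i\partial_i$ acts bijectively on $\Q$.
\end{lemma}
\begin{proof}
Put $\Z=V(t_i)\subseteq\X$. By (P3), $\Q\simeq\D^\dag_{\X\leftarrow\Z}\otimes_{\D^\dag_\Z}\Q'$ for some $\Q'$. It therefore suffices to show that left multiplication by $t_i\partial_i$ is bijective on $\D^\dag_{\X\leftarrow\Z}\simeq\D^\dag_\X/\D^\dag_\X t_i$. On an affine open subset, a section of this sheaf is uniquely a series $\sum\partial^{[\nu]}a_\nu$ with $a_\nu\in\O_\Z$ satisfying (\ref{growth}).

Let $e_i$ be the $i$-th basis vector of $\mathbb N^n$. The relations $\partial_i\partial^{[\nu]}=(\nu_i+1)\partial^{[\nu+e_i]}$ and $t_i\partial^{[\nu+e_i]}=\partial^{[\nu+e_i]}t_i-\partial^{[\nu]}$ give
$$t_i\partial_i\cdot\sum_\nu\partial^{[\nu]}a_\nu=-\sum_\nu(\nu_i+1)\,\partial^{[\nu]}a_\nu.$$
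The $p$-adic absolute value of $1/(\nu_i+1)$ is at most $\nu_i+1$. So division by $\nu_i+1$ preserves (\ref{growth}), after enlarging $c$ and $\rho$.
\end{proof}

\begin{corollary}\label{vanish}
In a chart, let $\Q$ be an overholonomic module supported on $X_s$. If a section $v$ of $\Q$ satisfies $(t_i\partial_i)^bv=0$ for all $i\le m$ and some $b$, then $v=0$.
\end{corollary}
\begin{proof}
Let $v_i$ be the image of $v$ in $\Q_i=({}^\dag D_1\cup\dots\cup D_i)\Q$, where $\Q_0=\Q$. We have $\Q_m=0$ by (P2), so $v_m=0$. If $v_i=0$, then $v_{i-1}$ lies in the kernel of $\Q_{i-1}\to\Q_i$. This kernel is coherent by (P1) and is supported on $D_i$. Lemma \ref{euler} gives $v_{i-1}=0$, and we conclude by descending induction.
\end{proof}

\section{Nearby cycle}\label{sec-nc}

\subsection{Construction of $\Psi$}
For $b\ge1$, consider the overconvergent isocrystal
$$\mathcal I_b=\O_\Delta({}^\dag s)[x]/(x^b)\cdot t^x,\qquad \partial_t\,t^x=xt^{-1}t^x,$$
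with Frobenius structure $x^lt^x\mapsto p^{el}\otimes x^lt^x$. Its graded pieces for the $x$-adic filtration are $\O_\Delta({}^\dag s)(l)$ for $0\le l<b$.

Let $\E$ be a module on the generic fiber of $\P$ or of $\Delta$. Write $\E_b$ for its tensor product over $\O$ with the pullback of $\mathcal I_b$. This is an iterated extension of twists of $\E$, hence is overholonomic. Put
$$C_b(\E)=\coker(\alpha:j_!\E_b\to j_+\E_b).$$
Since $j_!$ and $j_+$ are exact, the transition maps induce
\begin{equation}\label{trunc}
C_b(\E)/x^lC_b(\E)\simeq C_l(\E)\qquad(1\le l\le b).
\end{equation}

The unipotent nearby cycle $\Psi\E$ of \cite[2.5]{AC} and \cite[\S5.1]{Liu} is the limit of the $C_b(\E)(1)$, taken in Beilinson's category $\underleftrightarrow{\lim}$. Those papers define the tensor product through duality, and their $\E^{0,b}$ is our $\E_b(1)$ by (P5) and (P6). For every $\E$ that we meet, we will prove that the system $C_b(\E)$ is constant for $b\ge n$. In that case $x^n$ kills every $C_b(\E)$, and the limit is the ordinary module
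\begin{equation}\label{psi}
\Psi\E=C_n(\E)(1).
\end{equation}

We first take $\E=\L$. Put $\M_b=j_+\L_b$, $\J_b=\im(\alpha)\subseteq\M_b$ and $C_b=\M_b/\J_b$. In a chart,
$$\M_b=\O_\X({}^\dag X_s)[x]/(x^b)\cdot t^x,\qquad t^x=t_1^x\cdots t_m^x.$$

\begin{proposition}\label{cyclic}
In a chart, $\J_b=\D^\dag_\X\,t^x$.
\end{proposition}
\begin{proof}
For $i\le m$ we have $(t_i\partial_i)^bt^x=x^bt^x=0$. By Corollary \ref{vanish}, the image of $t^x$ in $C_b$ is zero. Hence $\D^\dag_\X t^x\subseteq\J_b$.

Outside $X_s$, the sections $(t_1\partial_1)^lt^x=x^lt^x$ generate $\M_b$ over $\O_\X$. Thus $\J_b/\D^\dag_\X t^x$ is a coherent quotient of $j_!\L_b$ supported on $X_s$. It is zero by Lemma \ref{noquot}.
\end{proof}

\begin{proposition}\label{jantzen}
Let $l\ge0$. Under the isomorphism $x^l\M_{l+1}\simeq\M(l)$, the submodule $\J_{l+1}\cap x^l\M_{l+1}$ corresponds to $F_l(l)$.
\end{proposition}
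\begin{proof}
Both submodules are defined globally, so we may compare them in a chart. For $I\subseteq\{1,\dots,m\}$ with $|I|\le l$, the module $\J_{l+1}$ contains
$$x^{l-|I|}\Big(\prod_{i\in I}\partial_i\Big)t^x=\Big(\prod_{i\in I}t_i^{-1}\Big)x^lt^x.$$
By (P4), it contains $\N_I\,x^lt^x$. This proves one inclusion.

For the other, by Proposition \ref{cyclic} it suffices to show that the coefficient of $x^lt^x$ in
$$\Big(\sum_{\nu\in\mathbb N^n}a_\nu\partial^{[\nu]}\Big)t^x=\sum_{\nu\in\mathbb N^m}a_\nu\binom{x}{\nu_1}\cdots\binom{x}{\nu_m}\,t_1^{-\nu_1}\cdots t_m^{-\nu_m}\,t^x$$
belongs to $F_l$. For $a\ge1$ we have
$$\binom xa=\pm\frac xa\prod_{0<h<a}\Big(1-\frac xh\Big).$$
So for $\nu\neq0$, the coefficient of $x^l$ in $\prod_i\binom{x}{\nu_i}$ has absolute value at most $|\nu|^l$. It vanishes unless the support $I=\{i:\nu_i>0\}$ has at most $l$ elements. By (\ref{growth}), the terms with a given support $I$ sum to a section of $\N_I$. The coefficient therefore lies in $\sum_{|I|\le l}\N_I=F_l$.
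\end{proof}

\begin{corollary}\label{finite}
The system $C_b$ is constant for $b\ge n$; call its value $C$, so that $\Psi\L=C(1)$.
\begin{itemize}
\item[(i)] For $l\ge0$, the map $\M\to C/xC\xrightarrow{x^l}x^lC/x^{l+1}C$ induces an isomorphism $(\M/F_l)(l)\simeq x^lC/x^{l+1}C$.
\item[(ii)] For every $b$, the kernel and the cokernel of $\alpha:j_!\L_b\to j_+\L_b$ are killed by $x^n$.
\end{itemize}
\end{corollary}
\begin{proof}
By (\ref{trunc}), the kernel of $C_{l+1}\to C_l$ is $x^lC_{l+1}$. Proposition \ref{jantzen} identifies it with $(\M/F_l)(l)$, which is zero for $l\ge n$. This gives the constancy, (i), and the assertion on cokernels.

Forget Frobenius. The pairing sending $(ft^x,gt^x)$ to the coefficient of $x^{b-1}$ in $f(x)g(-x)$ makes $\mathcal I_b$ self-dual. By (P5) and (P6), $\DD_\eta\L_b\simeq\L_b$, and the dual of $x$ is $-x$. The dual of $\alpha$ is $\alpha$ by uniqueness. So $\DD(\ker\alpha)\simeq\coker\alpha$, and $x^n$ kills $\ker\alpha$ too.
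\end{proof}

\subsection{Filtrations on $\Psi$}
Let $x$ be a nilpotent endomorphism of an object $C$ of an abelian category. For $a\ge-1$ and $l\ge0$, put $A_{a,l}=\ker x^{a+1}\cap\im x^l$. The monodromy filtration of $C$ is $W_w=\sum_{a-l=w}A_{a,l}$.

\begin{lemma}\label{linear}
Let $\varepsilon:M\to C/xC$ be an epimorphism. For $l\ge0$, let $F_l$ be the kernel of $x^l\varepsilon:M\to x^lC/x^{l+1}C$. Then
$$\Gr^W_wC\simeq\bigoplus_{l\ge\max(0,-w)}F_{w+2l+1}/F_{w+2l},$$
where the $l$-th summand is realized as a subquotient of $x^lC/x^{l+1}C$.
\end{lemma}
\begin{proof}
We argue with elements. For $a,l\ge0$, put $B_{a,l}=A_{a,l}/(A_{a-1,l}+A_{a,l+1})$. There is a natural surjection $\bigoplus_{a-l=w}B_{a,l}\to\Gr^W_wC$.

Fix $(a,l)$ with $a-l=w$. Any other pair $(a',l')$ with $a'-l'\le w$ has $a'<a$ or $l'>l$, so $A_{a',l'}\subseteq\ker x^a+\im x^{l+1}$. Moreover
$$A_{a,l}\cap(\ker x^a+\im x^{l+1})=A_{a-1,l}+A_{a,l+1}.$$
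Hence the $(a,l)$-component of any element of the kernel vanishes, and the surjection is an isomorphism.

Next, $x^hv\in x^{h+1}C$ if and only if $v\in\ker x^h+xC$. So the image of $\ker x^h$ in $C/xC$ is $\varepsilon(F_h)$. Since $A_{a,l}=x^l\ker x^{a+l+1}$, the image of $A_{a,l}$ in $x^lC/x^{l+1}C=M/F_l$ is $F_{a+l+1}/F_l$. The kernel of this map is $A_{a,l+1}$. Applying this to $a$ and to $a-1$ gives $B_{a,l}\simeq F_{a+l+1}/F_{a+l}$.
\end{proof}

Lemma \ref{linear}, Corollary \ref{finite} (i) and Lemma \ref{pole} together give the following.

\begin{theorem}\label{graded}
The monodromy filtration of $C=\Psi\L(-1)$ satisfies
$$\Gr^W_wC\simeq\bigoplus_{l\ge\max(0,-w)}\ \bigoplus_{|I|=w+2l+1}\O_{D_I}(l).$$
\end{theorem}

\section{Weight spectral sequence}\label{sec-wss}

\subsection{Pushforward of $\Psi$}
Write $h^i=\H^i\pi_+$. By (P5), $H^i:=h^i(\L)$ is a module on the generic fiber of $\Delta$.

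\begin{proposition}\label{push}
The system $C_b(H^i)$ is constant for $b\ge n$, with value $h^i(C)$. Thus $\Psi H^i\simeq h^i(C)(1)$.
\end{proposition}
\begin{proof}
As $\mathcal I_b$ is free over $\O_\Delta({}^\dag s)$, the projection formula gives $h^i(\L_b)\simeq(H^i)_b$. By (P5), $\pi_+$ commutes with $j_+$ and with $\DD$, hence with $j_!$. Since $j_!$ and $j_+$ are exact, we get
$$h^i(j_!\L_b)\simeq j_!(H^i)_b,\qquad h^i(j_+\L_b)\simeq j_+(H^i)_b.$$
These isomorphisms respect $x$ and the transition maps. They also respect $\alpha$, by its uniqueness. So $\M_b\to C_b$ induces morphisms
$$\gamma_b:C_b(H^i)\to h^i(C_b),$$
compatible with Frobenius. We show that $\gamma_b$ is an isomorphism for $b\ge n$.

Call an inverse system $(G_b)$ \emph{negligible} if for each $b$ some transition map $G_{b'}\to G_b$ is zero. Negligible systems form a Serre subcategory and are preserved by each $h^i$. We work modulo them. For any $\E$, the kernel of $x^n$ on $j_!\E_{b+n}$ is $j_!(x^b\E_{b+n})$, which maps to zero in $j_!\E_b$. Hence
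\begin{equation}\label{inj}
x^n\text{ is a monomorphism of the system }j_!\E_\bullet\text{ modulo negligible systems.}
\end{equation}
By Corollary \ref{finite} (ii) and (\ref{inj}), the kernel of $j_!\L_\bullet\to\J_\bullet$ is negligible. The sequence $0\to\J_b\to\M_b\to C_b\to0$ therefore gives, modulo negligible systems, an exact sequence
$$j_!(H^i)_\bullet\xrightarrow{\alpha}j_+(H^i)_\bullet\to h^i(C_\bullet)\xrightarrow{\beta}j_!(H^{i+1})_\bullet$$
commuting with $x$. As $x^n$ kills $C_\bullet$, we have $x^n\beta=0$, and so $\beta=0$ by (\ref{inj}). This means that $\ker\gamma_\bullet$ and $\coker\gamma_\bullet$ are negligible.

For $b\ge n$, the target of $\gamma_b$ is constant, and its source has surjective transition maps by (\ref{trunc}). So $\ker\gamma_\bullet$ and $\coker\gamma_\bullet$ have surjective transition maps in this range. Being negligible, they vanish there.
\end{proof}

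\subsection{Construction}
Using (P3), we identify coherent modules on $\Delta$ supported on $s$ with finite-dimensional $K$-vector spaces. The group $H^a_\D(D_I/K)$ is by definition $h^a(\one_{D_I})$. So (P6) gives
\begin{equation}\label{strata}
h^a(\O_{D_I})\simeq H_\D^{a+n-|I|}(D_I/K)(n-|I|).
\end{equation}

Let $\E^\dag_K=\Gamma(\Delta,\O_\Delta({}^\dag s))$ be the bounded Robba ring. The cohomology $H^a_\D(X_\eta/\E^\dag_K)$ is that of the complex $\pi_+\one_{X_\eta}[1]$ on $\Delta$. As in \cite[\S6.1]{Liu}, the notation $\Psi H^a_\D(X_\eta/\E^\dag_K)$ means $\Psi$ of the module $h^a(\one_{X_\eta}[1])$. By (P6) we have $\one_{X_\eta}\simeq\L(-n)[-n]$, so this module is $H^{a+1-n}(-n)$. Proposition \ref{push} yields
\begin{equation}\label{abut}
\Psi H^a_\D(X_\eta/\E^\dag_K)\simeq h^{a+1-n}(C)(1-n).
\end{equation}

\begin{theorem}\label{main}
Let $X$ be a projective strictly semi-stable scheme over $k[[t]]$. The monodromy filtration induces a spectral sequence of $K$-vector spaces
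$$E_1^{p,q}=\bigoplus_{i\ge\max(0,-p)}H^{q-2i}_\D(D^{(p+2i)}/K)(-i)\Rightarrow\Psi H^{p+q}_\D(X_\eta/\E^\dag_K).$$
\end{theorem}
\begin{proof}
The finite filtration $W$ of $C$ gives a spectral sequence
$$E_1^{p,q}=h^{p+q+1-n}(\Gr^W_{-p}C)(1-n)\Rightarrow h^{p+q+1-n}(C)(1-n).$$
Its abutment is the required one by (\ref{abut}). Apply Theorem \ref{graded} with $w=-p$ and $l=p+i$:
$$\Gr^W_{-p}C\simeq\bigoplus_{i\ge\max(0,-p)}\ \bigoplus_{|I|=p+2i+1}\O_{D_I}(p+i).$$
By (\ref{strata}), the summand indexed by $(i,I)$ contributes the cohomology of $D_I$ in degree
$$(p+q+1-n)+(n-|I|)=q-2i,$$
with twist $(p+i)+(n-|I|)+(1-n)=-i$. Summing over $I$ gives the stated $E_1$-term.
\end{proof}

The filtered complex $C(1-n)[1-n]$ is the complex $R\psi\one_{X_\eta}$ of \cite{Liu} with its monodromy filtration. The spectral sequence of Theorem \ref{main} is thus the one defined there.

\end{document}
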